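\documentclass[11pt,tightenlines,amssymb,amsmath,nobibnotes,nofootinbib,aps,prl]{revtex4}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\e}{{\rm e}}

\begin{document}
\title{Finite Size Corrections in the Dimer Model across the Boundary of the Amoeba}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a finite size formula for the toroidal dimer partition function on a
periodic bipartite lattice which holds uniformly across the phase boundaries.
The correction to the bulk term is built from the determinant of a heat
operator or, near a vanishing oval, of a massive Dirac operator. On tori of size
$L$ and bounded aspect ratio the relative error is $O(L^{-1/2})$. Where the modular
parameter becomes real, the conformal torus is replaced by a lattice which
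moves along a diagonal flow as $L$ grows. We compute the resulting scaling
function and winding distribution. At the transition the correction stays
bounded precisely when the real modular parameter is badly approximable. At a
random boundary point it has a limit law independent of the underlying lattice.
\end{abstract}

\maketitle

The partition function of a critical lattice model on a large torus differs
from its bulk value by a factor which identifies the continuum theory. For
dimers this factor is accessible through Kasteleyn's solution \cite{Kast}, and
Ferdinand \cite{Ferd} found it for the square lattice. For periodic bipartite
lattices the critical region is the amoeba of the spectral curve \cite{KOS}.

Nash and O'Connor \cite{NO} identified the correction on the hexagonal lattice
as the partition function of a massless Dirac Fermion with holonomies; see also
\cite{BdT}. They observed that its modular parameter $\tau$ becomes real at the
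edge of the amoeba, and argued that this is generic. Kenyon, Sun and Wilson
\cite{KSW} proved the Dirac formula for general periodic bipartite lattices, and
related universality results appear in \cite{DG}. In \cite{KSW} the activities
are fixed and the zeros of the spectral polynomial are nondegenerate or nodal.
This excludes both the boundary of the amoeba and the approach to it.

On the boundary, Kenyon and Wilson \cite{KW} discovered that the hexagonal model
resonates when its aspect ratio is near a fixed rational number. For such tori
they found the leading term, of order $L^{1/2}$, of $\ln Z$. Hammond and Kenyon
\cite{HK} studied a related model of monotone loops and showed, using continued
fractions, that the length $L^{4/3}$ governs its irrational regime. We are not
aware of a formula for $Z$ itself at the transition on a general lattice, or of
a limit formula in the irrational regime.

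We establish three results.
\begin{itemize}
\item[(I)] A continuum formula gives $Z$, and the characteristic function of the
winding class, with relative error $O(L^{-1/2})$ on tori of bounded aspect ratio.
It is uniform on compact sets of positive activities. These may meet frozen
boundaries, gaseous boundaries and shrinking ovals, and resonant tori are allowed.
\item[(II)] Away from resonances the transition is rounded over a window of width
$L^{-4/3}$. In this window the partition function and the winding distribution
have explicit universal limits.
\item[(III)] At the transition the growth of the correction is determined by the
Diophantine type of one real number, which on the hexagonal lattice is the
limiting value of $\tau$. If that number is random, the correction has a universal
limit law.
\end{itemize}

The main step is to compare the spectral curve with a conic touching it at both
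zeros of the spectral polynomial. The comparison remains accurate when the
zeros merge. We estimate the remainder scale by scale. Such a separation into
quadratic and linear dispersion regimes is familiar from the renormalization
group, and was recently used for the bulk free energy of interacting dimers
\cite{GMRT}. Massive determinants are known from near-critical Ising and Gaussian
models \cite{FF,NO95}, and were proposed for dimers in \cite{NO}; see also
\cite{NO16}.

We first recall the facts needed about Kasteleyn determinants and spectral
curves, and define the continuum determinant. We then state and prove (I) and
recover the Dirac formula from it. Results (II) and (III) follow, and we finish
with the hexagonal lattice.

\bigskip

Let $G$ be a connected $\Z^2$-periodic bipartite plane graph with bounded faces,
each of whose bonds occurs in some periodic dimer covering. Let $\nu$ denote its
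positive periodic activities. We write the spectral polynomial, the determinant
of the Fourier transformed Kasteleyn matrix, as a trigonometric polynomial $P(k)$
on $\R^2/2\pi\Z^2$, and assume that its Newton polygon has positive area. It is
\emph{Hermitian}, by which we mean $P(-\bar k)=\overline{P(k)}$. An imaginary
shift of $k$, or magnetic field, amounts to a change of $\nu$. The bulk term is
\[
W=\int_{[0,2\pi]^2}\ln|P(k)|\,\frac{d^2k}{(2\pi)^2}.
\]

Let $\Lambda\subset\Z^2$ be a sublattice of index $A$, whose shortest nonzero
vector has length $\ell$. Put
$\Lambda^*=\{k:k\cdot\Lambda\subset2\pi\Z\}$. A covering of $G/\Lambda$ has a
winding class $\gamma\in\Lambda$, defined up to a common additive constant as the
homology class of its difference with a reference covering. Let $Z_\gamma$ be the
total weight of the class $\gamma$, and set
\[
Z(\chi)=\sum_\gamma Z_\gamma\,\e^{i\chi\cdot\gamma},\qquad Z=Z(0),
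\qquad \chi\in\R^2/\Lambda^* .
\]
Kasteleyn's theorem on the torus \cite{Kast,KOS,CR} states that, for a suitable
choice of the additive constant,
\begin{equation}
D(\chi):=\prod_{k\in(\chi+\Lambda^*)/2\pi\Z^2}P(k)
=\sigma\sum_{\gamma\in\Lambda}(-1)^{\kappa(\gamma)}Z_\gamma\,\e^{i\chi\cdot\gamma}.
\label{kast}
\end{equation}
Here $\sigma=\pm1$, and $\kappa$ is a quadratic form on $\Lambda/2\Lambda$ refining
the intersection form. Neither depends on $\nu$. In particular $|D(\chi)|\le Z$.
We are free to \emph{normalize} $P$ by shifting $k$ by an element of $\pi\Z^2$, or
by multiplying by $\pm\e^{ij\cdot k}$ with $j\in\Z^2$. This changes only $\sigma$,
$\kappa$ and the origin of the winding classes. We denote the four spin
structures, the elements of $\frac12\Lambda^*/\Lambda^*$, by
$\chi_0=0,\chi_1,\chi_2,\chi_3$.

The spectral curve is a possibly singular Harnack curve \cite{KOS}. This has two
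consequences \cite{Mik,MR}. For every $\nu$, the zeros of $P$ on the torus, if any,
form a single pair $\pm k_*$, whose members may coincide. Also, the only
singularities of the curve are isolated real nodes, at which the Hessian is
definite. Hence, after normalization, activities for which $P$ has a zero are of
one of three types.
\begin{itemize}
\item[(L)] There are two distinct zeros $\pm k_*$, and $dP:\R^2\to\mathbb C$ is
invertible at both.
\item[(B)] The only zero is $k_*=0$. There $dP\neq0$, and the second derivative of
$P$ along $\ker dP$ is nonzero.
\item[(N)] The only zero is $k_*=0$. There $dP=0$ and the Hessian is definite.
\end{itemize}
These are the liquid phase, the boundary of the amoeba, and an oval contracted
to a node.

To check the nondegeneracy asserted in (L) and (B), write the curve near a smooth
point as $u_1=\varphi(u_2)$, in logarithmic coordinates $u=ik$. The projection
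$u\mapsto{\rm Re}\,u$ has Jacobian $\pm{\rm Im}\,\varphi'$. Its fibres are finite, so
$\varphi'$ is not a real constant. Near a non-real point of the curve the
projection is injective, so its Jacobian cannot change sign. The open mapping
theorem then gives ${\rm Im}\,\varphi'\ne0$, which is (L). If $\varphi''$ vanished at
a real point, $\varphi'$ would be real at nearby non-real points. Thus
$\varphi''\neq0$, which is (B).

\bigskip

The continuum operators have the symbol
\begin{equation}
Q(k)=\lambda k_1^2+k_2^2-i\beta k_1-\mu ,
\label{Q}
\end{equation}
where $(k_1,k_2)$ are real linear coordinates, $\mu$ is real, and
\[
\lambda=0,\ \beta=1\qquad\text{or}\qquad \lambda=1,\ 0\le\beta\le1,\ \mu\le\beta^2 .
\]
The first case is a heat operator, that is, a nonrelativistic Fermion with
chemical potential $\mu$. In the second, $Q=(k_1-i\beta/2)^2+k_2^2+m_D^2$ with
$m_D^2=\beta^2/4-\mu$. This is the determinant of the symbol of a Dirac operator of
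squared mass $m_D^2$ in an imaginary flat connection.

Let $(t,x)$ be the dual coordinates, so that $k\cdot\gamma=k_1t+k_2x$. Let $\Gamma$
be a lattice of covolume $|\Gamma|$ in the $(t,x)$ plane, and write
$\hat g(\gamma)=(2\pi)^{-2}\int g(k)\e^{-ik\cdot\gamma}d^2k$. The principal
logarithm $\Log Q$ is smooth off the cut $I=\{k_1=0,\ k_2^2\le\mu\}$. Choose an even,
smooth, compactly supported $\psi$ with $0\le\psi\le1$ and $\psi=1$ near $I$, and put
$H=(1-\psi)\Log Q$.

The fourth derivatives of $H$ are integrable, since at infinity they are
$O(|k|^{-4})$ if $\lambda=1$ and $O((|k_1|+k_2^2)^{-2})$ if $\lambda=0$. So away from the
origin the distribution $\hat H$ is a continuous function, and
$|\hat H(\gamma)|\le C|\gamma|^{-4}$. We define
\begin{eqnarray}
\cD(\chi)&=&\prod_{k\in\chi+\Gamma^*}Q(k)^{\psi(k)}\;
\exp\Big(-|\Gamma|\,\widehat{\psi\Log Q}(0)
+|\Gamma|\sum_{\gamma\in\Gamma\setminus0}\hat H(\gamma)\e^{i\chi\cdot\gamma}\Big),
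\label{cD}\\
\cZ(\chi)&=&\tfrac12\big(\cD(\chi+\chi_1)+\cD(\chi+\chi_2)+\cD(\chi+\chi_3)-\cD(\chi)\big).
\label{cZ}
\end{eqnarray}
Thus $\cD$ is the determinant of $Q$ on $\R^2/\Gamma$ with its bulk part removed.
By Poisson summation it does not depend on $\psi$, and it is unchanged when $Q$ is
multiplied by a positive constant. It is also unchanged by a simultaneous linear
change of coordinates in $Q$ and $\Gamma$. As a function of $\chi$, $\ln|\cD|$ has
mean zero, and its other Fourier coefficients are $|\Gamma|\,\widehat{\ln|Q|}(\gamma)$.

For $\mu<0$ we may take $\psi=0$. Fourier transforming
$\Log Q=-\int_0^\infty(\e^{-sQ}-\e^{-s})\,ds/s$ then gives
\begin{equation}
\ln\cD(\chi)=-|\Gamma|\sum_{\gamma\neq0}\e^{i\chi\cdot\gamma}\times
\begin{cases}\e^{\mu t}\,h(\gamma),&\lambda=0,\\[2pt]
\e^{\beta t/2}\,m_DK_1(m_D|\gamma|)/(\pi|\gamma|),&\lambda=1,\end{cases}
\label{series}
\end{equation}
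where $K_1$ is the modified Bessel function and
\begin{equation}
h(t,x)=\frac{\e^{-x^2/4t}}{\sqrt{4\pi}\;t^{3/2}}\quad(t>0),\qquad h(t,x)=0\quad(t\le0).
\label{h}
\end{equation}

\bigskip

We can now state the first result precisely.

\medskip\noindent
{\bf (I)} {\it Every set of activities $\nu_0$ has a neighbourhood $\cN$, a
normalization of $P$, and a constant $C$ with the following property. For each
$\nu\in\cN$ there are linear coordinates and a symbol $Q$ such that, for all
$\Lambda$ and $\chi$,
\begin{equation}
D(\chi)=\e^{AW}\,\cD(\chi)\,\e^{E(\chi)},\qquad |E(\chi)|\le C\delta,\qquad
\delta=A\,\ell^{-5/2}.
\label{main1}
\end{equation}
Here $\Gamma$ is $\Lambda$ written in the coordinates $(t,x)$. If $\delta\le1$, then
\begin{equation}
\big|Z(\chi)-\e^{AW}\cZ(\chi)\big|\le C\delta\,Z .
\label{main2}
\end{equation}
The symbol is (\ref{Q}) with $\lambda=0$ if $\nu_0$ has type (L) or (B), and with
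$\lambda=1$ if it has type (N). If $P$ has no zero at $\nu_0$, then $Q=\cD=\cZ=1$.}
\medskip

A compact set of activities is covered by finitely many such neighbourhoods, so
one constant serves for all of it. For tori of size $L$ and bounded aspect ratio,
$\delta\asymp L^{-1/2}$. In the proof, $\lesssim$ and $\asymp$ involve constants uniform
on $\cN$. We assume that $P$ has a zero at $\nu_0$, and treat the other case at the end.

The first step is a normal form. Choose $k_*\in[-\pi,\pi]^2$. The segment
$I_0=[-k_*,k_*]$ embeds in the torus, because in case (L) $k_*\notin\pi\Z^2$. We claim
that on a fixed convex symmetric neighbourhood $\Omega$ of $I_0$, which also embeds,
\begin{equation}
P=U\cdot(Q+k_1^2R),\qquad |R|\lesssim\beta+|k|,\qquad \mu_+:=\max(\mu,0)\lesssim\beta^2 .
\label{normal}
\end{equation}
The functions $U$, $1/U$ and $R$ are Hermitian, and they and their derivatives are
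uniformly bounded. So are $\mu$, the change of coordinates, and its inverse. The cut $I$
lies in any prescribed neighbourhood of $I_0$ once $\cN$ is small enough.

To prove this, we first find a real unit vector $e$ and a real $\mu$ such that
\begin{equation}
P(se)=U_0(s)(s^2-\mu),
\label{chord}
\end{equation}
with $U_0$ holomorphic and zero-free on a fixed complex neighbourhood of
$[-|k_*|,|k_*|]$. In case (L) the zeros $\pm k_*(\nu)$ move continuously, and we take
$e=k_*(\nu)/|k_*(\nu)|$ and $\mu=|k_*(\nu)|^2$.

In case (B) consider unit vectors $e$ near $\ker dP(0)$, and in case (N) all unit
vectors. For $\nu$ near $\nu_0$ the function $P(se)$ has exactly two zeros in a fixed
small disc. The pair is invariant under $s\mapsto-\bar s$, so its product is real and
its sum is $i\varsigma(\nu,e)$ with $\varsigma$ real. We need $\varsigma=0$. In case (N),
$\varsigma$ is continuous and odd in $e$, so it vanishes for some $e$. In case (B), at
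$\nu_0$, one zero is $0$ and the other is $-2\,dP(e)/d^2P(e,e)$ to first order. Hence
$\varsigma$ has a simple zero in $e$, and the implicit function theorem gives a smooth
solution $e(\nu)$. This proves (\ref{chord}).

Now let $n$ be a unit normal to $e$, and divide with remainder:
\[
\frac{\partial_nP(se)}{U_0(s)}=-i\beta+\alpha_0s+(s^2-\mu)Y(s).
\]
Hermitian symmetry makes $\alpha_0$ and $\beta$ real, and Cauchy's estimates bound
$\alpha_0$, $\beta$ and $Y$. By (\ref{chord}), the remainder of $\partial_eP(se)/U_0(s)$ is
$2s$. Replacing $n$ by $n-\alpha_0e/2$ therefore makes $\alpha_0=0$. Taylor expansion in
$k_1$ now gives
\begin{equation}
P(k_1n+k_2e)=U_0(k_2)\big(1+k_1Y(k_2)\big)
\big[k_2^2-\mu-i\beta k_1+k_1^2V(k)\big],
\label{taylor}
\end{equation}
with $V$ holomorphic and bounded for small $k_1$.

In cases (L) and (B) the conditions on $dP$ imply $\beta\ne0$ at $\nu_0$. We rescale $n$
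to make $\beta=1$ and take $R=V$. In case (N), $\beta$ and $\mu$ tend to zero as
$\nu\to\nu_0$, so definiteness of the Hessian gives $V(0)\gtrsim1$. We rescale $n$ to make
$V(0)=1$ and $\beta\ge0$, and take $R=V-1$.

It remains to show that $\mu\le\beta^2$ in case (N). The $k_2$-derivative of the bracket
in (\ref{taylor}) vanishes on a curve $k_2=O(k_1^2)$. On this curve, with $k_1=iy$, the
bracket equals $-y^2(1+O(y))+\beta y-\mu$, and it is real for real $y$. By Rouch\'e's
theorem it has two zeros in a small disc. If $\mu>\beta^2$, it is negative for all real $y$
in the disc, so these zeros are not real. They give a non-real point of the spectral
curve at which $\partial_eP=0$. A magnetic field moves this point to the unit torus,
contradicting (L). This completes the proof of (\ref{normal}).

\bigskip

The second step is to estimate the remainder. If $\lambda=0$ then $|k_1|\le|Q|$. If
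$\lambda=1$ then $|Q|\ge\max(\beta|k_1|,\,k_1^2-\beta^2)$, and so $k_1^2\le2|Q|$. By shrinking
$\Omega$, and then $\cN$, we can therefore arrange that $|k_1^2R/Q|\le\frac12$ on $\Omega$. Put
\[
f=\Log\big(1+k_1^2R/Q\big),
\]
with $f=0$ at the zeros of $Q$. Fix a cutoff $\psi$ supported in $\Omega$ and equal to $1$
near $I_0$. Shrink $\cN$ again so that, on the support of $1-\psi$, $P$ is bounded away from
$0$ and $Q$ is bounded away from $(-\infty,0]$. We claim that
\begin{equation}
\sum_{\gamma\in\Lambda\setminus0}\big|\widehat{\psi f}(\gamma)\big|\lesssim\ell^{-5/2}.
\label{remainder}
\end{equation}

Use a smooth dyadic partition of unity in $|Q|$ to write $\psi f=\sum_\epsilon f_\epsilon$.
Here $\epsilon\lesssim1$ runs over powers of two, and $\epsilon/2\le|Q|\le2\epsilon$ on the support
of $f_\epsilon$. Set
\[
r_1=\frac{\epsilon}{\beta+\sqrt\epsilon},\qquad r_2=\frac{\epsilon}{\sqrt{\epsilon+\mu_+}} .
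\]
Both are at most $\sqrt\epsilon$, and $\mu_+\lesssim\beta^2\le1$ gives
\begin{equation}
r_1\lesssim r_2\lesssim\sqrt{r_1}.
\label{sides}
\end{equation}
Doubling $\epsilon$ multiplies $r_1$ by a factor between $\sqrt2$ and $2$.

On the support of $f_\epsilon$, the inequalities above and $\beta|k_1|\le|Q|$ give
$|k_1|\lesssim r_1$, and hence $|k_2^2-\mu|\lesssim\epsilon$. The support therefore has area
$O(r_1r_2)$, and on it
\[
|k|\lesssim\sqrt{\epsilon+\mu_+}\lesssim\beta+\sqrt\epsilon .
\]
It follows that every scaled derivative $(r_1\partial_1)^{j_1}(r_2\partial_2)^{j_2}$ of $Q$
is $O(\epsilon)$ there. By (\ref{normal}), every scaled derivative of $k_1^2R$ is
$O(r_1^2(\beta+\sqrt\epsilon))=O(r_1\epsilon)$. So $f_\epsilon$ and all its scaled derivatives
are $O(r_1)$. In particular $\psi f$ is continuous, and integration by parts gives
\[
|\hat f_\epsilon(t,x)|\lesssim r_1^2r_2\,\big(1+r_1|t|+r_2|x|\big)^{-3}.
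\]

In the $(t,x)$ plane the points of $\Lambda$ are separated by distances $\gtrsim\ell$. If
$r_1\ell\ge1$, then (\ref{sides}) gives
\[
\sum_{\gamma\ne0}|\hat f_\epsilon(\gamma)|\lesssim r_1^2r_2\,(r_1\ell)^{-3}
\lesssim r_1^{-1/2}\ell^{-3}.
\]
If $r_1\ell<1$, the number of lattice points with $r_1|t|+r_2|x|\le2^j$, $j\ge0$, is
$O\big(4^j(r_1\ell)^{-1}(1+(r_2\ell)^{-1})\big)$. Hence
\[
\sum_{\gamma\ne0}|\hat f_\epsilon(\gamma)|\lesssim r_1^{3/2}\ell^{-1}+r_1\ell^{-2}.
\]
In each range the sum over $\epsilon$ is geometric and is bounded by its value at
$r_1=1/\ell$, up to a constant. This proves (\ref{remainder}).

Consider now $P\exp(-\psi\Log Q-\psi f)$, which equals $U$ where $\psi=1$. It is a smooth,
zero-free Hermitian function on the torus. It therefore has the form
$\pm\e^{ij\cdot k}\e^{S}$, with $S$ periodic and Hermitian and with uniformly bounded
derivatives. The sign and $j$ are constant on $\cN$, which we take connected, because they
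can be read off from $P$ outside $\Omega$. After normalizing them away we have
\begin{equation}
P=Q^\psi\,\e^{\psi f+S}.
\label{factor}
\end{equation}
By Hermitian symmetry the mean of $\psi\Log Q+\psi f+S$ over the torus is real, so it
equals $W$.

Apply Poisson summation to $\psi f+S$. This is legitimate because the function is continuous
and its Fourier coefficients are summable over $\Lambda$. Comparing with (\ref{cD}), written
in the original coordinates, we obtain the identity in (\ref{main1}) with
\[
E(\chi)=A\sum_{\gamma\in\Lambda\setminus0}
\big(\widehat{\psi f}+\hat S-\hat H\big)(\gamma)\,\e^{i\chi\cdot\gamma}.
\]
The terms $\hat S$ and $\hat H$ are uniformly $O(|\gamma|^{-4})$ and contribute
$O(A\ell^{-4})$. Together with (\ref{remainder}), this proves (\ref{main1}).

\bigskip

The last step is to determine the signs. Write $D_j=D(\chi_j)$. Let
$Z^{(0)},\dots,Z^{(3)}$ be the weights of the four classes of $\Lambda/2\Lambda$, with $Z^{(0)}$
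that of the zero class. The twists $\chi_j$ turn $\kappa$ into each of the four quadratic
refinements. Exactly one of these, with index $j_*$ say, equals $1$ on all three nonzero
classes. By (\ref{kast}),
\[
\sigma D_{j_*}=Z^{(0)}-Z^{(1)}-Z^{(2)}-Z^{(3)},
\]
while the other three numbers $\sigma D_j$ are $Z-2Z^{(1)}$, $Z-2Z^{(2)}$ and $Z-2Z^{(3)}$. Each
of these three is at least $\sigma D_{j_*}$, and any two of them have a nonnegative sum.

Evaluate (\ref{factor}) at $\nu_0$, where $\mu\ge0$, and pair $k$ with $-k$. The only unpaired
factor of $Q$ is $Q(0)=-\mu$, so $D_0\le0\le D_1,D_2,D_3$. At most one of the four vanishes,
since the pair $\pm k_*$ meets at most one of the cosets $\chi_j+\Lambda^*$. This forces
$\sigma=1$ and then $j_*=0$. Neither depends on $\nu$. Hence, throughout $\cN$,
\begin{equation}
D(\chi)=\sum_\gamma\varepsilon(\gamma)Z_\gamma\,\e^{i\chi\cdot\gamma},\qquad
\varepsilon(\gamma)=\begin{cases}+1,&\gamma\in2\Lambda,\\-1,&\gamma\notin2\Lambda.\end{cases}
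\label{signs}
\end{equation}
It follows that $Z(\chi)$ is obtained from $D$ by the same combination as in (\ref{cZ}). Since
$|D|\le Z$, the left side of (\ref{main2}) is at most $2Z(\e^{\sup|E|}-1)$, which proves
(\ref{main2}).

If $P$ has no zero at $\nu_0$, then (\ref{factor}) holds with $\psi=0$. This gives (\ref{main1})
with $\cD=1$. All $D_j$ are positive, so $\sigma=1$, and (\ref{main2}) follows with $\cZ=1$
whatever the value of $j_*$. The proof of (I) is complete.

\bigskip

From now on $\lambda=0$, and we write $\cD(\Gamma,\mu;\chi)$ and $\cZ(\Gamma,\mu;\chi)$. By
(\ref{cD}) these are continuous in all their arguments. Regarding $\chi$ as a character of
$\Gamma$, they are invariant under the scaling
\begin{equation}
(t,x,\mu)\mapsto(s^2t,\ sx,\ \mu/s^2).
\label{scaling}
\end{equation}

The massless Dirac Fermion is their large $\mu$ limit. For $\mu>0$ put $k_*=(0,\sqrt\mu)$ and
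$\zeta=x+2i\sqrt\mu\,t$. Take a basis of $\Gamma$ for which
$\tau=\zeta(\gamma_2)/\zeta(\gamma_1)$ lies in the upper half plane, and let
\[
\Xi(\chi)=\left|\e^{\pi i\tau u^2}\,\frac{\vartheta_1(v-u\tau|\tau)}{\eta(\tau)}\right|,
\qquad 2\pi u=\chi\cdot\gamma_1,\quad 2\pi v=\chi\cdot\gamma_2 ,
\]
where $\vartheta_1$ is the odd theta function, vanishing on $\Z+\tau\Z$. Let $A_\mu$ and $\ell_\mu$
be the covolume and the shortest length of the lattice $\{(\mu t,\sqrt\mu\,x)\}$. If
$\ell_\mu\ge1$, then
\begin{equation}
\cZ(\Gamma,\mu;0)=\frac12\sum_{j=0}^3\Xi(\chi_j+k_*)^2\;\cdot\;
\exp O\big(A_\mu\ell_\mu^{-3}\big).
\label{dirac}
\end{equation}

To see this, scale $\mu$ to $1$ and consider $\ln|Q|-\sum_\pm\ln|k_1+2i(k_2\mp1)|$. At small
distance $r$ from $\pm k_*$, its derivatives of order $j\ge1$ are $O(r^{1-j})$. At infinity its
fourth derivatives are integrable. By dyadic decomposition its Fourier transform is
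$O(|\gamma|^{-3})$ for $|\gamma|\ge1$.

Off the origin, the two subtracted logarithms have transforms
$-\e^{\mp ik_*\cdot\gamma}/(\pi|\zeta|^2)$. Kronecker's second limit formula \cite{Siegel} says that
$\ln\Xi$ has mean zero and Fourier coefficients $-|\Gamma|/(\pi|\zeta(\gamma)|^2)$. Hence
\[
|\cD(\chi)|=\Xi(\chi-k_*)\,\Xi(\chi+k_*)\,\exp O(A_\mu\ell_\mu^{-3}).
\]
Now $\Xi$ is even, and pairing $k$ with $-k$ shows that $\cD(0)\le0\le\cD(\chi_j)$ for $j\ne0$.
This gives (\ref{dirac}).

For fixed liquid activities, (\ref{dirac}) is the formula of \cite{NO,KSW}, with the theta
quotient squared as in \cite{KSW}. Combined with (I), it also controls that formula when the
activities approach the boundary as the torus grows.

\bigskip

We turn to the transition itself. Near a point of type (B), $\mu$ is a smooth function of $\nu$.
Since $P(0)=-U(0)\mu$ and $dP(0)\ne0$, it vanishes to first order on the boundary of the amoeba.
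Use (\ref{scaling}) to bring the covolume to one:
\begin{equation}
\tilde\Gamma=\big\{(|\Gamma|^{-2/3}t,\ |\Gamma|^{-1/3}x):(t,x)\in\Gamma\big\},
\qquad m=|\Gamma|^{2/3}\mu .
\label{rescaled}
\end{equation}
The unimodular lattice $\tilde\Gamma$ takes over the role of $\tau$. On a torus of size $L$,
$|m|\asymp L^{4/3}|\mu|$.

For a unimodular lattice $\Gamma$, let $\varepsilon=1$ on $2\Gamma$ and $\varepsilon=-1$ elsewhere.
Define $w(0)=1$ and, for $\gamma\ne0$,
\begin{equation}
w(\gamma)=\varepsilon(\gamma)\sum_{n\ge1}\frac{(-1)^n}{n!}
\sum_{\substack{\gamma^1,\dots,\gamma^n\in\Gamma\\ \gamma^1+\dots+\gamma^n=\gamma}}
h(\gamma^1)\cdots h(\gamma^n).
\label{w}
\end{equation}
The series converges absolutely because $\sum_\Gamma h(\gamma)\e^{-t}<\infty$.

\medskip\noindent
{\bf (II)} {\it Take a sequence of activities tending to a point of type (B), and a sequence of
tori with $\delta\to0$. Suppose that the data (\ref{rescaled}) converge to a unimodular lattice
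$\Gamma$ and a real number $m$. Then $w\ge0$ and
\begin{equation}
Z\,\e^{-AW}\longrightarrow\cZ(\Gamma,m;0)=
\exp\Big(-\frac{2}{3\pi}m_+^{3/2}\Big)\sum_{\gamma=(t,x)\in\Gamma}w(\gamma)\,\e^{mt}<\infty .
\label{window}
\end{equation}
If the lattices are identified by convergent bases, the law of the winding class converges in
total variation to the law proportional to $w(\gamma)\e^{mt}$.}
\medskip

By (\ref{main2}) and continuity, $\e^{-AW}Z(\chi)\to\cZ(\Gamma,m;\chi)$ uniformly in $\chi$. We need
the Fourier coefficients of this limit. For $m<0$, exponentiating (\ref{series}) shows that those of
$\cD$ are $\varepsilon(\gamma)w(\gamma)\e^{mt}$.

To pass through $m=0$, restrict $m$ to a large complex disc. Take $\psi=\psi_1(k_1)\psi_2(k_2)$ equal
to $1$ on a box containing in its interior the sets $\{Q\in(-\infty,0]\}$ for all these $m$. Then the
product and the sum in (\ref{cD}) are holomorphic in $m$. For the remaining term, put $y=k_2^2-m$
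with $m$ real. Then
\[
\int\psi_1\Log(y-ik_1)\frac{dk_1}{2\pi}={\rm const}+\frac{|y|}2
-\int(1-\psi_1)\ln\Big(1+\frac{y^2}{k_1^2}\Big)\frac{dk_1}{4\pi},
\]
and the last integral is real analytic in $y$. Since $|y|/2=y/2+(-y)_+$, the term
$\widehat{\psi\Log Q}(0)$ differs by an analytic function from
\[
\int(m-k_2^2)_+\frac{dk_2}{2\pi}=\frac2{3\pi}m_+^{3/2}.
\]
This is the Pokrovsky--Talapov singularity \cite{PT} of the bulk term.

Consequently the Fourier coefficients of $\cD\exp(\frac2{3\pi}m_+^{3/2})$ are real analytic in $m$, and
they equal $\varepsilon(\gamma)w(\gamma)\e^{mt}$ for every real $m$. The combination (\ref{cZ}) removes
the sign $\varepsilon$. The resulting coefficients of $\cZ$ are nonnegative, being limits of
$\e^{-AW}Z_\gamma$. A continuous function with nonnegative Fourier coefficients has an absolutely
convergent Fourier series, which gives (\ref{window}). The limit is positive because $w(0)=1$. So the
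probability of each class converges, and Scheff\'e's lemma completes the proof of (II).

Note that neither the graph nor the nature of the adjacent phase, frozen or gaseous, enters
(\ref{window}) except through $(\Gamma,m)$.

\bigskip

Now let $\nu$ itself be of type (B), so that $\mu=0$. Dilate a fixed torus, $\Lambda=L\Lambda_1$, and put
\[
X_L=\ln Z-AW,\qquad \alpha=-x(\gamma_1)/x(\gamma_2),
\]
where $\gamma_1,\gamma_2$ is a basis of $\Lambda_1$ with $x(\gamma_2)\neq0$. By (\ref{rescaled}),
\begin{equation}
\tilde\Gamma_L=g_L\tilde\Gamma_1,\qquad g_L={\rm diag}(L^{-1/3},L^{1/3}).
\label{flow}
\end{equation}
Enlarging the torus thus moves $\tilde\Gamma$ along an orbit of the diagonal flow on
$SL_2(\R)/SL_2(\Z)$.

Recall that $\alpha$ is badly approximable if $q|q\alpha-p|$ is bounded below by a positive constant
over integers $p$ and $q\ge1$. The irrationality exponent $\omega\in[2,\infty]$ of an irrational $\alpha$
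is the supremum of the $\omega'$ for which $|q\alpha-p|<q^{1-\omega'}$ has infinitely many solutions.

\medskip\noindent
{\bf (III)} {\it The sequence $X_L$ is bounded if and only if $\alpha$ is badly approximable. If $\alpha$ is
rational, then $X_L\asymp L^{1/2}$ for large $L$. If $\alpha$ is irrational, then
\begin{equation}
\limsup_{L\to\infty}\frac{\ln(1+|X_L|)}{\ln L}=\frac{\omega-2}{2\omega-1},
\label{exponent}
\end{equation}
with the value $1/2$ for $\omega=\infty$. If $\alpha$ is a quadratic irrational, $X_L$ is a continuous periodic
function of $\ln L$, up to $o(1)$.

Finally, let $\nu$ be drawn, with a density, from a smooth compact arc of activities of type (B) along
which $\alpha$ has nonzero derivative. Then $X_L$ converges in law to $X=\ln\cZ(\Gamma,0;0)$, where $\Gamma$ is
a Haar distributed unimodular lattice. Moreover
\begin{equation}
{\rm Prob}(X>y)\asymp1/y\qquad(y\to\infty).
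\label{tail}
\end{equation}}

The last part applies to a magnetic field running along an arc of the boundary of the amoeba. Indeed
$x(\gamma)=e\cdot\gamma$, where $e$ is tangent to that boundary, and its curvature is nonzero by (B).

The proof rests on a two-sided estimate. Put $\rho(t,x)=\max(|t|^{1/2},|x|)$, and let $\rho_0$ be its
minimum on $\tilde\Gamma_L\setminus0$. Minkowski's theorem gives $\rho_0\le1$. We claim that
\begin{equation}
\tfrac14\sup_{\gamma\in\tilde\Gamma_L}h(\gamma)-C\;\le\;X_L\;\le\;C\rho_0^{-3}.
\label{twosided}
\end{equation}
Since $\sup|D|\le Z\le2\sup|D|$, by (\ref{main1}) it suffices to prove this with
$\sup_\chi\ln|\cD(\tilde\Gamma_L,0;\chi)|$ in place of $X_L$.

Letting $\mu\uparrow0$ in the calculation leading to (\ref{series}) shows that $\widehat{\Log Q}=-h$ off the
origin. So $\ln|\cD|$ has Fourier coefficient $-h(\gamma)/2$ at each $\gamma$ with $t>0$. The Fourier
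coefficients of a real function of mean zero are at most twice its supremum in modulus. This gives the
lower bound.

For the upper bound choose $\psi$ supported in $|Q|\le1$, so that the product in (\ref{cD}) has modulus at
most one. It remains to bound $\sum_{\gamma\neq0}|\hat H(\gamma)|$. Off the origin
$\hat H=-h-\widehat{\psi\Log Q}$, so $|\hat H|\lesssim\rho^{-3}$ for $\rho\le1$. For $\rho\ge1$ we have
$|\hat H|\lesssim|\gamma|^{-4}\le\rho^{-4}$.

The box $\rho\le r$ has area $4r^3$. If it contains two independent lattice vectors, then $r\gtrsim1$, and by
Pick's theorem it contains $O(r^3)$ lattice points. Otherwise its lattice points are multiples of one vector.
There are then at most $2(r/\rho_0)^2$ nonzero ones, since $\rho(n\gamma)\ge|n|^{1/2}\rho(\gamma)$. Summing over
dyadic $r\ge\rho_0$ gives $O(\rho_0^{-3})$, and (\ref{twosided}) follows.

In $\tilde\Gamma_1$, the vector $q\gamma_1+p\gamma_2$ has $|x|\asymp|q\alpha-p|$. When $|x|$ is small and the vector
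is nonzero, it has $q\ne0$ and $|t|\asymp|q|$. A vector whose image under $g_L$ attains $\rho_0$ has
$|x|\le L^{-1/3}$. So for large $L$,
\[
\rho_0\asymp\max\big(|q|^{1/2}L^{-1/6},\ |q\alpha-p|\,L^{1/3}\big)
\]
for some $p$ and some $q\neq0$. Three upper bounds follow. First, $\rho_0^{-3}\lesssim L^{1/2}$ always. Second,
$\rho_0^3\gtrsim|q|\,|q\alpha-p|$, so $X_L$ is bounded when $\alpha$ is badly approximable. Third, for
$\omega'>\omega$ we have $|q\alpha-p|\gtrsim|q|^{1-\omega'}$, and minimizing over $q$ gives
$\rho_0^{-3}\lesssim L^{(\omega'-2)/(2\omega'-1)}$.

For the lower bounds, suppose first that $\alpha$ is rational. Some vector then has $x=0$ and $t>0$, and
$h(g_L\gamma)\asymp L^{1/2}$. If $\alpha$ is irrational, take the vector with $t>0$ belonging to a convergent
$p/q$, and choose
\[
L=\lceil t/x^2\rceil\asymp q\,|q\alpha-p|^{-2}.\qquad\text{Then}\qquad
h(g_L\gamma)\asymp\frac1{q\,|q\alpha-p|}.
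\]
By (\ref{twosided}), $X_L$ is unbounded unless $\alpha$ is badly approximable. Convergents realizing the
exponent $\omega$ give the lower bound in (\ref{exponent}).

For random $\nu$ we use equidistribution in the space of lattices, a standard source of limit laws for linear
forms; see for example \cite{Marklof}. Let $T_c$ be the shear $(t,x)\mapsto(t+cx,x)$. Up to a reflection of $x$,
\[
\tilde\Gamma_1=T_c\;{\rm diag}(d,1/d)\;\Gamma_\alpha,\qquad
\Gamma_\alpha=\{(q,\,p-\alpha q):p,q\in\Z\},
\]
with $c$ and $d$ continuous along the arc. The equidistribution theorem for expanding horocycles \cite{EM,Str}
states that, for $\alpha$ uniform in any fixed interval, $g_L\Gamma_\alpha$ converges in law to Haar measure.

The shear disappears in the limit, because $g_LT_cg_L^{-1}=T_{cL^{-2/3}}$. The diagonal factor commutes with $g_L$
and preserves Haar measure. Dividing the arc into short pieces, and approximating $d$ and the density by constants
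on each, we conclude that $\tilde\Gamma_L$ converges in law to Haar measure. By (\ref{main2}) and continuity,
$\e^{X_L}$ converges in law to $\cZ(\Gamma,0;0)$.

Haar measure has full support, so every unimodular $\Gamma$ is a limit of lattices $\tilde\Gamma_L$ with $L\to\infty$.
Hence $\cZ(\Gamma,0;0)>0$, and (\ref{twosided}) holds for its logarithm. By Siegel's mean value theorem \cite{Siegel45},
the expected number of primitive vectors of $\Gamma$ in a region is $6/\pi^2$ times its area. This gives
${\rm Prob}(\rho_0\le r)\lesssim r^3$, and so the upper bound in (\ref{tail}).

For small $r$, the region $r^2\le t\le2r^2$, $|x|\le r$ contains at most one primitive vector. It therefore contains one
with probability $12r^3/\pi^2$. On this region $h\gtrsim r^{-3}$, which gives the lower bound in (\ref{tail}).

Lastly, let $\alpha$ be a quadratic irrational. Choose $c$ so that $t+cx$ vanishes on the direction Galois conjugate to
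$x=0$. On the lattice $T_c\tilde\Gamma_1$ the product of the two coordinates is then proportional to an integral
quadratic form. By Pell's equation this lattice is fixed by $g_{L_0}$ for some real $L_0>1$. The orbit (\ref{flow})
differs from this periodic orbit by a shear tending to the identity. Continuity and positivity of $\cZ$ complete the
proof of (III).

\bigskip

We close with the hexagonal lattice, where $P=c-a\e^{i\theta}-b\e^{i\phi}$. Take the frozen boundary $c=a+b=1$, and put
$k_1=a\theta+b\phi$ and $y=\theta-\phi$. Near the origin the spectral curve is
\[
ik_1=-\ln\big(a\e^{iby}+b\e^{-iay}\big)=\tfrac12ab\,y^2+\tfrac i6ab(b-a)\,y^3+O(y^4).
\]
The normal form (\ref{normal}) requires $ik_1=k_2^2+O(k_2^4)$ on the curve. Up to the scaling (\ref{scaling}), this fixes
$k_2=\sqrt{ab/2}\,\big(y-\frac{b-a}{3ab}k_1\big)$. The dual coordinates of a vector $(n_1,n_2)\in\Z^2$ are therefore
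\[
t=n_1+n_2+\frac{b-a}{3ab}(bn_1-an_2),\qquad x=\sqrt{\frac2{ab}}\;(bn_1-an_2).
\]
For the $N\times M$ torus this gives
\[
\alpha=\frac{Nb}{Ma},
\]
which is exactly the real value reached by the modular parameter in \cite{NO}. When it is rational, (III) gives the order
of growth found in \cite{KW}, and (I) sharpens their asymptotics for $\ln Z$ to asymptotics for $Z$. When $N=M=L$ and $b/a$
is the golden ratio, $Z$ stays bounded and is asymptotically periodic in $\ln L$.

Our estimates do not cover activities tending to zero or infinity, or tori so thin that $A\ell^{-5/2}$ fails to be small.
They also rely on the determinantal structure, and so leave open the conjecture of \cite{NO} on the six-vertex model.

\end{document}
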